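\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}(4,\mathbb{R})}
\newcommand{\C}{\mathbb{C}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pdeg}{pardeg}

\title[A short proof of the gluing theorem for Higgs bundles]{A short proof of the gluing theorem for $\mathrm{Sp}(4,\mathbb{R})$-Higgs bundles over a connected sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of G. Kydonakis on gluing parabolic $\Sp$-Higgs bundles over a complex connected sum of Riemann surfaces. Instead of solving the Hitchin equations on the connected sum, we read off polystability from the Chern--Weil formula. The argument applies to every model solution and to reducible data. When the model Higgs fields have distinct eigenvalues, a count of degrees suffices and gives the result for necks of any length.
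\end{abstract}

\maketitle

\section{Introduction}

Consider a closed oriented surface $\Sigma$ of genus $g\ge 2$. Once a complex structure has been chosen on $\Sigma$, non-abelian Hodge theory identifies its $\Sp$-character variety with the moduli space of polystable $\Sp$-Higgs bundles. The components with maximal Toledo invariant were counted by P. Gothen \cite{Gothen}. In $2g-3$ of them, no representation factors through a proper reductive subgroup \cite{BGG}, so examples in these exceptional components cannot be induced from smaller groups.

O. Guichard and A. Wienhard \cite{GW} found such examples by amalgamating representations of two subsurfaces. A holomorphic counterpart of their construction was given by G. Kydonakis \cite{Ky}; see also the survey \cite{KySurvey}. The purpose of this article is to give a short proof of the main theorem of \cite{Ky}.

\begin{theorem}[Theorem \ref{main}; Theorem 1.1 in \cite{Ky}]\label{intro_main}
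Let $X_1$, $X_2$ be closed Riemann surfaces of genera $g_1$, $g_2$, with sets of marked points $D_1=\{p_1,\dots,p_s\}$ and $D_2=\{q_1,\dots,q_s\}$. For $i=1,2$, let $(E_i,\Phi_i)$ be a polystable parabolic $\Sp$-Higgs bundle on $(X_i,D_i)$ and $(A_i,\Phi_i)$ a corresponding solution of the Hitchin equations. Suppose that, for each $j$, these solutions agree near $p_j$ and $q_j$ with two opposite model solutions. Then the connected sum $X_\#=X_1\#X_2$, of genus $g_1+g_2+s-1$, formed with sufficiently small neck parameter $R$, carries a polystable $\Sp$-Higgs bundle which restricts to $(E_i,\Phi_i)$ on the part coming from $X_i$.
\end{theorem}

The proof in \cite{Ky} follows the method of C. Taubes \cite{Taubes}, as developed for the Hitchin equations by R. Mazzeo, J. Swoboda, H. Weiss and F. Witt \cite{MSWW} and by J. Swoboda \cite{Swoboda}. One shows that a Dirac-type operator on the nodal surface has no kernel, inverts the linearized equation by means of the Cappell--Lee--Miller theorem \cite{CLM}, estimates the nonlinear terms, and obtains an exact solution from a contraction mapping. Polystability is a consequence. The kernel computation is carried out for the model Higgs field with eigenvalues $\pm C,\pm 3C$.

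None of these steps is needed to test polystability. Patching the two given metrics produces a metric which solves the equations up to an error of size $R^\delta$. By the Chern--Weil formula, an invariant subbundle then has degree at most a constant times $R^\delta$, hence at most zero, since the degree is an integer. If the degree is zero, the same formula shows that the subbundle is almost parallel, and as $R\to0$ it splits the initial data. It is therefore enough to split the initial data as far as possible beforehand, and to glue in a way which respects the splitting.

For the model treated in \cite{Ky}, even these estimates can be dropped. A separate argument of a few lines gives a stronger conclusion.

\begin{theorem}[Theorem \ref{regular}]
If each model Higgs field has four distinct eigenvalues, then the glued Higgs bundle is polystable for all neck parameters for which it is defined.
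\end{theorem}

The tools we use are classical. That approximate solutions force semistability is an observation of S. Kobayashi \cite{Kobayashi}, extended to Higgs bundles by U. Bruzzo and B. Gra\~na Otero \cite{BG}. Treating subbundles as projections of class $W^{1,2}$ goes back to K. Uhlenbeck and S.-T. Yau \cite{UY} and to C. Simpson \cite{Simpson88}. The averaging in Lemma \ref{gauge} is that of S. Bochner's linearization theorem \cite{Bochner}, and the use of eigenlines to control invariant subbundles is familiar from the work of N. Hitchin \cite{Hitchin}. The glued bundle and the patched metric are essentially those of \cite{Ky} and \cite{Swoboda}. Our argument is an instance of the openness of stability in a degenerating family; for algebraic treatments of such families see \cite{BBN}, \cite{BH}. A similar replacement of analytic gluing by holomorphic gluing and a stability check was made by N. Buchdahl \cite{Buchdahl} for bundles on blown-up complex surfaces.

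The article is organized as follows. Section 2 fixes the definitions and states the two standard facts on which the proof relies. The glued Higgs bundle is constructed in Section 3, and Theorem \ref{intro_main} is proved in Section 4. Section 5 computes degrees and treats the case of distinct eigenvalues.

\section{$\Sp$-Higgs bundles and model solutions}

\subsection{$\Sp$-Higgs bundles}
An \emph{$\Sp$-Higgs bundle} on a Riemann surface with canonical bundle $K$ is a pair
\[
E=V\oplus V^*,\qquad \Phi=\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix}:E\to E\otimes K,
\]
where $V$ is a holomorphic bundle of rank $2$ and $\beta,\gamma$ are holomorphic and symmetric. The bundle $E$ carries the involution $\iota=\mathrm{diag}(1,-1)$ and a natural symplectic form $\omega$. The field $\Phi$ anticommutes with $\iota$ and is skew for $\omega$. An isomorphism between two such bundles $E$ comes from an isomorphism of the bundles $V$ exactly when it preserves $\iota$ and $\omega$.

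For a hermitian metric $h$ on $E$ with Chern connection $A$, put
\[
\Theta(h)=F_A+[\Phi,\Phi^*].
\]
The pair $(A,\Phi)$ solves the \emph{$\Sp$-Hitchin equations} if $h$ is induced by a metric on $V$ and $\Theta(h)=0$. In that case $h$, $\iota$ and $\omega$ are parallel.

By an \emph{invariant subbundle} we mean a holomorphic subbundle preserved by $\Phi$. On a closed surface, a Higgs bundle of degree zero is \emph{stable} if its proper nonzero invariant subbundles have negative degree. We shall use the following two facts.

\begin{proposition}[Theorem 3.26 in \cite{GGM}]\label{GL}
An $\Sp$-Higgs bundle on a closed Riemann surface is polystable if and only if $(E,\Phi)$ is a direct sum of stable Higgs bundles of degree zero.
\end{proposition}

\begin{proposition}[Chern--Weil formula; Lemma 3.2 in \cite{Simpson88}]\label{CW}
Let $(E,\Phi)$ be a Higgs bundle on a closed Riemann surface, with any hermitian metric $h$. If $Q$ is the orthogonal projection onto an invariant subbundle $F$, then
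\[
2\pi\deg F+\|\db Q\|_{L^2}^2+\|[\Phi,Q]\|_{L^2}^2=\sqrt{-1}\int\tr\big(Q\,\Theta(h)\big).
\]
\end{proposition}

Here the squared norm of $a\,dz$ or $a\,d\bar z$ is $\sqrt{-1}\int\tr(aa^*)\,dz\wedge d\bar z$. Neither the $L^2$ norm of a $1$-form nor the $L^1$ norm of a $2$-form depends on a choice of conformal metric.

As in \cite{Ky}, a \emph{parabolic} $\Sp$-Higgs bundle on a surface of genus $g$ with $s$ marked points, where $2g-2+s>0$, is a parabolic Higgs bundle of the above form, with $V^*$ replaced by the parabolic dual. It is polystable if it is a direct sum of stable parabolic Higgs bundles of parabolic degree zero. A \emph{corresponding solution} is a solution on the punctured surface whose metric is adapted: the extension of the bundle over the punctures and its weights are given by the growth rates of holomorphic sections \cite{Simpson90}.

\subsection{The local model}\label{model}
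Let $M\in\mathrm{U}(2)$ act on $\C^4=\C^2\oplus(\C^2)^*$, and let
\[
\varphi=\begin{pmatrix}0&b\\ c&0\end{pmatrix},\qquad b^T=b,\quad c^T=c,\quad [\varphi,\varphi^*]=0,\quad[\varphi,M]=0 .
\]
Over a punctured disk with coordinate $z$, let $V^{\md}$ be the flat unitary bundle whose sections are the $\C^2$-valued functions of $\log z$ with $f(\log z+2\pi\sqrt{-1})=Mf(\log z)$. The \emph{model solution} of type $(M,\varphi)$ on $E^{\md}=V^{\md}\oplus(V^{\md})^*$ is
\[
A^{\md}=0,\qquad \Phi^{\md}=\varphi\,\frac{dz}{z}.
\]
The \emph{opposite} model is the one of type $(M^{-1},-\varphi)$. We write $\iota_0$, $\omega_0$ for the involution and the symplectic form of $E^{\md}$.

The models used in \cite{Ky} have $M=1$, and the reader may keep to this case. Allowing general $M$ takes care of nonzero parabolic weights. For instance, a pair $(\sqrt{-1}\,\alpha\,d\theta,\ \varphi\,dz/z)$ with $[\alpha,\varphi]=0$ is, in a parallel frame, the model with $M=\exp(2\pi\sqrt{-1}\,\alpha)$, and its negative is the opposite model.

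Give the annuli $B_r=\{r/2\le|z|\le2r\}$ the cylindrical metric $|dz/z|^2$, in which they are all isometric. We say that a smooth endomorphism $f$ of $E^{\md}$ \emph{decays} if
\[
\|f\|_{W^{2,2}(B_r)}=O(r^\delta)\quad\text{as }r\to0,\text{ for some }\delta>0.
\]
Since $W^{2,2}(B_r)$ is a Banach algebra embedded in $C^0(B_r)$, decaying endomorphisms tend to zero, and their sums, products and adjoints decay.

We note that \emph{a bounded holomorphic endomorphism $k$ of $E^{\md}$ has a limit $k(p)$ at the puncture $p$, which is a matrix commuting with $M$, and $k-k(p)$ decays}. Indeed, in a basis which diagonalizes $M$, each entry of $k$ has the form $z^\nu f(z)$ with $0\le\nu<1$ and $f$ single-valued, and boundedness forces $f$ to be holomorphic at $0$.

\begin{definition}\label{agree}
A solution $(A,\Phi)$ \emph{agrees with a model} near a puncture $p$ if, after a smooth unitary identification of $V$ with $V^{\md}$ near $p$, there is an isomorphism of Higgs bundles
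\[
\psi:(E^{\md},\Phi^{\md})\longrightarrow(E,\Phi)
\]
over a punctured disk, such that $\psi-1$ decays.
\end{definition}

\begin{remark}
Literal equality with the model is the case $\psi=1$. In \S\S4.3--4.4 of \cite{Ky}, equality holds after a complex gauge transformation $\psi=\exp\eta$, where $\eta$ and its cylindrical derivatives of order at most two lie in $r^{\delta}L^2(r^{-1}dr\,d\theta)$. Then $\eta$ decays, and so does $\psi-1$. Definition \ref{agree} thus covers both meanings of the hypothesis.
\end{remark}

Near a puncture we always use $\psi$ to transport objects from $E$ to $E^{\md}$. The holomorphic structure is then the standard one, $\Phi=\varphi\,dz/z$, and $h$ has matrix $H=\psi^*\psi$, so that $H-1$ decays. Moreover, $\iota\to\iota_0$ and $\omega\to\omega_0$ at the puncture.

\section{Gluing the data}

From now on the hypotheses of Theorem \ref{intro_main} are in force. We regard the two solutions as a single solution $(A,\Phi)$, with metric $h$, on a bundle $E$ over
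\[
X^\times=(X_1\setminus D_1)\sqcup(X_2\setminus D_2).
\]
When discussing a pair $(p,q)=(p_j,q_j)$, we write $z,w$ for the coordinates and $(M,\varphi)$, $(M^{-1},-\varphi)$ for the types of the models. These may depend on $j$.

\subsection{The choice of gauge near the punctures}
A parallel endomorphism $k$ of $E$ is holomorphic and bounded, so it has a limit at every puncture. We call $k$ \emph{matched} if $k(p_j)=k(q_j)$ for all $j$. Let
\[
\Gamma=\{k\text{ parallel, unitary and matched}\ :\ k\Phi=\Phi k\ \text{ or }\ k\Phi=-\Phi k\}.
\]
Parallel endomorphisms form a finite-dimensional algebra, so $\Gamma$ is a compact group. It contains $\iota$. It is also closed under taking $\omega$-adjoints, because $\omega$ is parallel, identifies $E$ isometrically with $E^*$, tends to $\omega_0$ at the punctures, and makes $\Phi$ skew.

\begin{lemma}\label{gauge}
After shrinking the disks, the maps $\psi$ in Definition \ref{agree} can be chosen so that, near each puncture, every $k\in\Gamma$ is a constant matrix, $\iota=\iota_0$ and $\omega=\omega_0$.
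\end{lemma}

\begin{proof}
We are free to replace $\psi$ by $\psi u$, where $u$ is holomorphic, commutes with $\varphi$ and tends to $1$ at the puncture $p$. We do this twice. First take
\[
u=\int_\Gamma k\,k(p)^{-1}\,dk,
\]
where $dk$ is the Haar probability measure. This commutes with $\varphi$, since $k$ and $k(p)$ either both commute or both anticommute with $\varphi$. Invariance of the measure gives $ku=u\,k(p)$ for all $k\in\Gamma$. In the new gauge every $k\in\Gamma$ is therefore constant, and in particular $\iota=\iota_0$.

Now write $\omega=\omega_0(S\,\cdot,\cdot)$. The endomorphism $S$ is holomorphic, tends to $1$, and is self-adjoint for $\omega_0$. It commutes with any endomorphism whose adjoints for $\omega$ and $\omega_0$ coincide. This applies to $\varphi$, which is skew for both forms. It also applies to each $k\in\Gamma$: the $\omega$-adjoint of $k$ lies in $\Gamma$, so it equals its limit at $p$, which is the $\omega_0$-adjoint of $k$. Take $u=S^{-1/2}$, defined near $p$ by the binomial series. This change leaves $\varphi$ and the elements of $\Gamma$ as they are, and $\omega(u\,\cdot,u\,\cdot)=\omega_0$.
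\end{proof}

\subsection{The Higgs bundle over the complex connected sum}\label{sum}
Suppose that the maps $\psi$ are defined on disjoint disks of radius $\varepsilon$ and preserve the involutions and symplectic forms, as those of Lemma \ref{gauge} do. Choose complex numbers $\lambda_j$ with $0<|\lambda_j|<\varepsilon^2$, and a logarithm of each. Let $Y_1\subset X_1$ and $Y_2\subset X_2$ be the complements of the closed disks of radius $|\lambda_j|/\varepsilon$ about the points $p_j$ and $q_j$. The \emph{complex connected sum} $X_\#=Y_1\cup Y_2$ is formed by identifying the annuli
\[
|\lambda_j|/\varepsilon<|z|<\varepsilon\qquad\text{and}\qquad|\lambda_j|/\varepsilon<|w|<\varepsilon
\]
through $zw=\lambda_j$. We call these annuli the \emph{necks}.

Under the substitution $\log w=\log\lambda_j-\log z$, the monodromy $M^{-1}$ becomes $M$, and $-\varphi\,dw/w$ becomes $\varphi\,dz/z$. The identity matrix thus identifies the two models over the neck. We obtain an $\Sp$-Higgs bundle
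\[
(E_\#=V_\#\oplus V_\#^*,\ \Phi_\#)\longrightarrow X_\#
\]
whose restriction to $Y_i$ is $(E_i,\Phi_i)$.

\section{The gluing theorem}

In this section we use the gauge of Lemma \ref{gauge} and take $|\lambda_j|=R^2$ for all $j$, with $R$ small. The middle of each neck is the annulus $B_R$, which is the same in the coordinates $z$ and $w$. The constants $C,\delta>0$ below do not depend on the $\lambda_j$.

Fix a smooth function $\chi:(0,\infty)\to[0,1]$ which is $0$ on $(0,\frac12]$ and $1$ on $[2,\infty)$. Let $H_1$, $H_2$ be the matrices of $h$ near $p_j$ and $q_j$. Define a metric $h_R$ on $E_\#$ to be $h$ off the necks and
\[
H_R=\chi(|z|/R)\,H_1+\big(1-\chi(|z|/R)\big)H_2
\]
on each neck. Outside the annuli $B_R$ it is one of the two given metrics.

\begin{lemma}\label{estimate}
If $Q$ is the $h_R$-orthogonal projection onto an invariant subbundle $F\subset E_\#$, then
\[
2\pi\deg F+\|\db Q\|_{L^2}^2+\|[\Phi_\#,Q]\|_{L^2}^2\le CR^\delta .
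\]
In particular, for small $R$ every invariant subbundle has degree at most zero.
\end{lemma}

\begin{proof}
The form $\Theta(h_R)$ vanishes outside the annuli $B_R$. On $B_R$ we have $\|H_R-1\|_{W^{2,2}}\le CR^\delta$, and
\[
\Theta(h_R)=\db\big(H_R^{-1}\partial H_R\big)+\big[\varphi,H_R^{-1}\varphi^*H_R\big]\,\frac{dz\wedge d\bar z}{|z|^2}.
\]
Since $[\varphi,\varphi^*]=0$, this is bounded pointwise by $C(|\nabla^2H_R|+|\nabla H_R|^2+|H_R-1|)$ in the cylindrical metric. Hence $\|\Theta(h_R)\|_{L^1}\le CR^\delta$, and the inequality follows from Proposition \ref{CW}. The last assertion holds because $\deg F$ is an integer.
\end{proof}

Call an orthogonal projection of $E$ \emph{admissible} if it is parallel, matched, and commutes with $\Phi$. Being matched, it has the same rank over both components of $X^\times$.

\begin{lemma}\label{limit}
Suppose that, along a sequence of connected sums with $R\to0$, we are given invariant subbundles $F_R\subset E_\#$ of degree zero, with orthogonal projections $Q_R$. Then a subsequence of the $Q_R$ converges in $W^{1,2}_{\mathrm{loc}}(X^\times)$ to an admissible projection $Q$.
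\end{lemma}

\begin{proof}
Any compact subset of $X^\times$ lies, for small $R$, in the part of $X_\#$ where $h_R=h$. There $Q_R$ is bounded and self-adjoint, so Lemma \ref{estimate} shows that $d_AQ_R=\db Q_R+(\db Q_R)^*$ and $[\Phi,Q_R]$ tend to zero in $L^2$. By Rellich's theorem a subsequence converges in $L^2_{\mathrm{loc}}$, and hence in $W^{1,2}_{\mathrm{loc}}$. The limit $Q$ is a parallel orthogonal projection commuting with $\Phi$.

It remains to show that $Q(p)=Q(q)$ for each pair of punctures. The constant matrix $\xi=(Q(p)-Q(q))^*$ commutes with $M$, so $f_R=\tr(Q_R\,\xi)$ is a well-defined function on the neck. Let $N$ be the annulus between the circles $|z|=\varepsilon/2$ and $|w|=\varepsilon/2$. On $N$ the metrics $h_R$ are uniformly equivalent to the model metric, and $\|dz/z\|^2_{L^2(N)}\le C|\log R|$. Stokes' theorem, the Cauchy--Schwarz inequality and Lemma \ref{estimate} give
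\[
\left|\oint_{|z|=\varepsilon/2}f_R\,\frac{dz}{z}-\oint_{|w|=\varepsilon/2}f_R\,\frac{dw}{w}\right|
=\left|\int_N\db f_R\wedge\frac{dz}{z}\right|
\le CR^{\delta/2}|\log R|^{1/2}\longrightarrow0 .
\]
The two circles are fixed in $X^\times$, and convergence in $W^{1,2}_{\mathrm{loc}}$ implies convergence in $L^2$ on each of them. The limit function $\tr(Q\xi)$ is bounded and holomorphic on both punctured disks. By Cauchy's formula, the left-hand side therefore tends to
\[
2\pi\,\big|\tr\big((Q(p)-Q(q))\,\xi\big)\big|=2\pi\,|Q(p)-Q(q)|^2 .
\]
Hence $Q(p)=Q(q)$.
\end{proof}

\begin{theorem}\label{main}
Under the hypotheses of Theorem \ref{intro_main}, there is $R_0>0$ with the following property. If $|\lambda_1|=\dots=|\lambda_s|=R^2$ and $0<R<R_0$, then $(E_\#,\Phi_\#)$ is a polystable $\Sp$-Higgs bundle on $X_\#$ which restricts to $(E_i,\Phi_i)$ on $Y_i$, for $i=1,2$.
\end{theorem}

\begin{proof}
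Only polystability is left to prove. Write $1=P_1+\dots+P_m$ as a sum of nonzero, mutually orthogonal admissible projections, with $m\le4$ as large as possible. Each $1-2P_a$ lies in $\Gamma$. By Lemma \ref{gauge}, $P_a$ is the same constant matrix on both sides of each neck, so it defines a holomorphic projection of $E_\#$ commuting with $\Phi_\#$. Thus
\[
E_\#=P_1E_\#\oplus\dots\oplus P_mE_\#
\]
as Higgs bundles. For small $R$ the summands have degree at most zero by Lemma \ref{estimate}. Since $\deg E_\#=0$, they all have degree zero.

We claim that they are stable for small $R$. If not, there are an index $a$, an integer $0<r<\rk P_a$, and a sequence of connected sums with $R\to0$, such that $P_aE_\#$ has an invariant subbundle $F_R$ of rank $r$ and nonnegative degree. This degree is zero by Lemma \ref{estimate}. The projections satisfy $\tr Q_R=r$ and $P_aQ_R=Q_R$, so Lemma \ref{limit} gives an admissible projection $Q$ of rank $r$ with $P_aQ=Q$. Replacing $P_a$ by the two projections $Q$ and $P_a-Q$ contradicts the maximality of $m$.

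This proves the claim, and the theorem follows from Proposition \ref{GL}.
\end{proof}

\section{Topological invariants and necks of arbitrary length}

In this section $(E_\#,\Phi_\#)$ is any Higgs bundle constructed as in \S\ref{sum}, with arbitrary parameters $0<|\lambda_j|<\varepsilon^2$. Nothing from Section 4 is used.

\subsection{Additivity of the degree}
The following is a version for subbundles of Proposition 8.1 in \cite{Ky}; we include the proof.

\begin{lemma}\label{degree}
For $i=1,2$, let $F_i$ be a holomorphic subbundle of $E_i$ over $X_i\setminus D_i$. Suppose that, over the disks about $p_j$ and $q_j$, both are given by the same constant $M$-invariant subspace of $\C^4$. Then they extend to parabolic subbundles, they glue to a subbundle $F\subset E_\#$, and
\[
\deg F=\pdeg F_1+\pdeg F_2 .
\]
\end{lemma}

\begin{proof}
At $p_j$, choose an orthonormal basis $(e_a)$ of $\C^4$, part of which spans the given subspace, with $Me_a=\exp(2\pi\sqrt{-1}\,\alpha_a)e_a$ and $0\le\alpha_a<1$. The holomorphic sections $z^{\alpha_a}e_a$ have model norm $|z|^{\alpha_a}$. As $h$ is adapted and equivalent to the model metric, they form a frame of $E_1$ across $p_j$, with weights $\alpha_a$. The same holds at $q_j$, with $M^{-1}$ in place of $M$. Thus each $F_i$ extends.

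Give $F_i$ a metric which equals the model metric over the disks (of a slightly smaller radius, if necessary, so that they still overlap in the necks). By the Poincar\'e--Lelong formula, the integral of its first Chern form over $X_i\setminus D_i$ is the degree of the extension plus the sum of its weights, that is, $\pdeg F_i$. The two metrics are flat over the disks and glue to a metric on $F$, so the two integrals add up to $\deg F$.
\end{proof}

\subsection{Model Higgs fields with distinct eigenvalues}
The next result applies in particular to the model with eigenvalues $\pm C,\pm3C$, from which the hybrid Higgs bundles of \cite{Ky} are built.

\begin{theorem}\label{regular}
Suppose that, at each pair of punctures, $\varphi$ has four distinct eigenvalues. Then $(E_\#,\Phi_\#)$ is polystable for all $0<|\lambda_j|<\varepsilon^2$.
\end{theorem}

\begin{proof}
Let $F\subset E_\#$ be an invariant subbundle. Over a neck, each fiber of $F$ is a sum of eigenlines of $\varphi$. There are finitely many such sums, all $M$-invariant, so $F$ is constant along the neck. Extend $F|_{Y_i}$ over the punctured disks by this constant subspace, to get an invariant subbundle $F_i\subset E_i$. By Lemma \ref{degree} and the polystability of the $E_i$,
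\[
\deg F=\pdeg F_1+\pdeg F_2\le0 .
\]
If equality holds, then each $F_i$ has parabolic degree zero, and hence has an invariant complement $F_i'$ in $E_i$. Over the disks, $F_i'$ can only be the sum of the remaining eigenlines. So $F_1'$ and $F_2'$ glue to an invariant complement of $F$. By induction on the rank, $E_\#$ is a direct sum of stable Higgs bundles of degree zero, and Proposition \ref{GL} applies.
\end{proof}

\medskip
\noindent\textbf{Final overview}.
\begin{enumerate}
\item Lemma \ref{degree}, applied to $V_i\subset E_i$, gives $\deg V_\#=\pdeg V_1+\pdeg V_2$. Maximal parabolic data therefore glue to a maximal Higgs bundle, as the applications in \cite{Ky} require.
\item By the Hitchin--Kobayashi correspondence (Theorem 3.21 in \cite{GGMHK}), a polystable $\Sp$-Higgs bundle carries a solution of the Hitchin equations. We thus obtain an exact solution on $X_\#$ which is complex gauge equivalent to $(A_i,\Phi_i)$ over $Y_i$. This is also the sense in which the solution constructed in \cite{Ky} agrees with the initial data. The contraction argument used there gives, in addition, a bound on the correcting gauge transformation. That bound is not part of Theorem \ref{intro_main}, and we do not reprove it.
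\item The rank of $V$ has played no role. The same proofs apply to $\mathrm{Sp}(2n,\mathbb{R})$ for every $n$.
\end{enumerate}

\end{document}
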